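\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bE}{\mathbf E}
\newcommand{\bJ}{\mathbf J}
\newcommand{\sm}{\smallsetminus}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\dist}{dist}

\title[Groups of sextics of weight eight]
{The structure of the fundamental groups\\ of plane sextics of weight eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

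\begin{abstract}
Degtyarev found presentations for the three groups $G_2\onto G_1\onto G_0$
of irreducible plane sextics of weight eight and left open whether the
first epimorphism is proper. We determine both kernels: the first is free of
infinite rank, and the second is the quaternion group. We also prove that all
three groups are residually finite and virtually poly-free, and that the
complement of a sextic of weight eight is aspherical if and only if its set
of singularities is $\bE_6\oplus\bA_5\oplus4\bA_2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sextics of large weight}
The \emph{weight} of a plane sextic with simple singularities is the sum of
contributions of its singular points: $k$ for a point of type $\bA_{3k-1}$,
two for a point of type $\bE_6$, and zero otherwise. The irreducible sextics
with the largest Alexander polynomials are those of weight nine, which have
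nine cusps, and those of weight eight, whose sets of singularities are
\begin{gather*}
\bE_6\oplus\bA_5\oplus4\bA_2,\qquad \bA_5\oplus6\bA_2\oplus\bA_1,\\
\bE_6\oplus6\bA_2,\quad 2\bA_5\oplus4\bA_2,\quad \bA_5\oplus6\bA_2,\quad
8\bA_2\oplus\bA_1,\quad 8\bA_2 .
\end{gather*}
Following A.~Degtyarev~\cite{D}, we also count the non-simple sets
$\bJ_{2,3}\oplus3\bA_2$ and $\bJ_{2,0}\oplus4\bA_2$ as having weight eight.

The main theorem of~\cite{D} gives a presentation of $\pi_1(\PP^2\sm B)$ for
each sextic~$B$ of weight eight. Write $\{a,b\}$ for the relation $aba=bab$,
and consider generators $\alpha,\bar\alpha,\beta,\gamma,\bar\gamma$ subject to
\begin{equation}\label{eq.all}
\{\alpha,\beta\},\quad\{\bar\alpha,\beta\},\quad\{\gamma,\beta\},\quad
\{\bar\gamma,\beta\},\quad\beta\gamma\alpha\beta\bar\gamma\bar\alpha=1 .
\end{equation}
For $\bE_6\oplus\bA_5\oplus4\bA_2$, the group is $G_2$, defined
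by~\eqref{eq.all} and
\begin{equation}\label{eq.G2}
\bar\alpha\gamma\alpha=\alpha\bar\gamma\bar\alpha
=\gamma\alpha\bar\gamma=\bar\gamma\bar\alpha\gamma .
\end{equation}
For $\bA_5\oplus6\bA_2\oplus\bA_1$, it is $G_1$, defined by~\eqref{eq.all} and
\begin{equation}\label{eq.G1}
\{\alpha,\gamma\},\quad\{\bar\alpha,\bar\gamma\},\quad
\gamma\alpha\bar\gamma=\bar\gamma\bar\alpha\gamma,\quad
[\gamma,\bar\gamma]=1 .
\end{equation}
In the remaining cases, it is
$G_0=G_1/\langle\bar\alpha=\alpha,\ \bar\gamma=\gamma\rangle$. The group of a
nine cuspidal sextic is denoted by~$G_3$.

The identity map on the generators defines the \emph{perturbation
epimorphisms} $G_2\onto G_1\onto G_0$. The second one is shown to be proper
in~\cite{D}. Whether the first one is proper is left open there, and again in
A.~Akyol, A.~Degtyarev \cite[\S2.5]{AD}. Thus, it was not known whether there
are two or three groups of weight eight.

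\subsection{Principal results}
Our main result describes the structure of the three groups. We denote by
$F_n$ the free group of rank~$n$ and by $G'$ the derived subgroup of~$G$.

\begin{theorem}\label{th.kernels}
The following statements hold.
\begin{enumerate}
\item The subgroup $G_0'\subset G_0$, of index six, is a semi-direct product
$F_4\rtimes F_2$.
\item The kernel of $G_1\onto G_0$ is the quaternion group~$Q_8$. Moreover,
$G_1$ is a fibered product of $G_0$ and the binary octahedral group over the
symmetric group~$\mathbb S_3$.
\item The kernels of $G_2\onto G_1$ and $G_2\onto G_0$ are free groups of
countably infinite rank.
\end{enumerate}
\end{theorem}

The question whether the group of a plane curve is residually finite goes back
to O.~Zariski. S.~Ye and K.~Zhu~\cite{YZ} proved that, in degrees up to five,
the groups are linear, hence residually finite, and virtually poly-free; for
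graphic arrangements, see T.~Koberda, A.~Suciu~\cite{KS}. (A group is
\emph{poly-free} if it has a finite subnormal series with free factors, of any
rank.)

\begin{theorem}\label{th.rf}
The fundamental group of each irreducible sextic of weight eight or nine is
residually finite and virtually poly-free.
\end{theorem}

The essential case is that of~$G_2$. It is not a formal consequence of
Theorem~\ref{th.kernels}, since the free kernel is not finitely generated.

\begin{theorem}\label{th.aspherical}
Let $B$ be an irreducible sextic of weight eight or nine. Then $\PP^2\sm B$ is
aspherical if and only if the set of singularities of~$B$ is
$\bE_6\oplus\bA_5\oplus4\bA_2$ or $9\bA_2$. In particular, $G_2$ is torsion
free.
\end{theorem}

In both theorems, weight nine is included only for completeness. That case
follows from the classical relation to the braid groups of the torus, which is
due to Zariski~\cite{Z}.

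As applications, we show that the groups $G_0,\dots,G_3$ are distinguished by
their profinite completions (Corollary~\ref{cor.profinite}) and that
Theorem~\ref{th.rf} extends to all non-maximizing irreducible sextics with
simple singularities (Corollary~\ref{cor.nonmax}).

\subsection{Contents of the paper}
In \S\ref{S.construction}, we identify a six-fold covering of the complement
of the sextic $\bE_6\oplus\bA_5\oplus4\bA_2$ with a ramified double covering
of a surface~$M$, the complement of four elliptic curves in an abelian surface.
This arrangement is the one studied by F.~Hirzebruch~\cite{Hi}. For the use of
torus structures as maps to an elliptic curve, see J.~I.~Cogolludo,
A.~Libgober~\cite{CL}.

In \S\ref{S.covering}, we show that the preimage of the ramification curve in
the universal covering of~$M$ behaves like a trivial link. This is a property
of Cohen--Lyndon type, cf.~\cite{CoLy}. The proof combines two known
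techniques: the curvature of branched coverings \cite{CD,Al} and Morse theory
on $\mathrm{CAT}(0)$ complexes \cite{BB,AB}.
Theorems~\ref{th.kernels} and~\ref{th.aspherical} are deduced in
\S\ref{S.kernels}.

Theorem~\ref{th.rf} is proved in \S\ref{S.rf} by a lifting argument modelled
on J.-P.~Serre's treatment of good groups and free pro-$p$
groups~\cite{Se}. The applications are collected in \S\ref{S.appl}.

\section{The construction}\label{S.construction}

In this section, $B$ is the sextic with the set of singularities
$\bE_6\oplus\bA_5\oplus4\bA_2$. We put $\omega=e^{2\pi i/3}$ and
$\theta=\omega-\omega^2$, so that $\theta^2=-3$.

\subsection{The double covering}
Give the variables $x_0,x_1,y$ the weights $1,1,2$, and let
\begin{align*}
f&=4y^3-(24x_0x_1^3+3x_0^4)y+8x_1^6+20x_0^3x_1^3-x_0^6,\\
u&=y-2x_1^2+\tfrac12x_0^2 .
\end{align*}
We use the following facts from \cite[\S\S3.2--3.6, 4.2, 4.4]{D}.
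The group $G_0$ is the fundamental group of the quadratic cone $\PP(1,1,2)$
with the vertex and the curve $\bar B=\{f=0\}$ removed. The sextic~$B$, which
is unique up to equisingular deformation, is the pull-back of $\bar B$ under
the double covering $z^2=u$ of the cone by the plane with coordinates
$(x_0:x_1:z)$. This covering induces the epimorphism $G_2\onto G_0$.

Consider the varieties
\[
M=\{f=12\theta\}\subset\C^3,\qquad D=M\cap\{u=0\},\qquad
X=\{z^2=u\}\subset M\times\C .
\]
The sixth roots of unity act on $(x_0,x_1,y,z)$ with the weights $(1,1,2,1)$.
The action on~$X$ is free, with quotient $\PP^2\sm B$. The action on~$M$ is
free off the three points $x_0=x_1=0$, and the quotient of the free part is
the complement of $\bar B$ and the vertex in the cone. By
Proposition~\ref{prop.M} below, $M$ and $X$ are connected. Since both $G_0$
and $G_2$ have abelianization~$\Z_6$, it follows that
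\begin{equation}\label{eq.kernel}
\begin{gathered}
\pi_1(M)=G_0',\qquad \pi_1(X)=G_2',\\
\Ker[G_2\to G_0]=\Ker[\pi_1(X)\to\pi_1(M)] .
\end{gathered}
\end{equation}

\subsection{The elliptic model}
Let $C$ be the affine cubic $q^2=p^3+1$, a once punctured torus. It has an
automorphism $\epsilon(p,q)=(\omega^2p,-q)$ of order six. Denote by
$\Delta_k\subset C\times C$ the graph of~$\epsilon^k$.

\begin{proposition}\label{prop.M}
There is an isomorphism $M\cong(C\times C)\sm(\Delta_0\cup\Delta_1)$ taking
$D$ to the part of $\Delta_3$ contained in this surface.
\end{proposition}

\begin{proof}
Put $v=-y+2x_0x_1-\frac12x_0^2$ and $w=2x_1(x_1-x_0)$, so that $u+v+w=0$.
Expanding, one checks that
\begin{equation}\label{eq.f}
f=18x_1^2v^2-6(x_1-x_0)^2u^2+2(u-v)(v-w)(w-u).
\end{equation}
Choose $\lambda$ with $\lambda^2=-2/\theta$ and let $s=\lambda(x_1-x_0)$,
$t=2x_1/\lambda$. Then $st=w$, and $(s,t,u)$ are coordinates in~$\C^3$.
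Define polynomials $p_1,p_2,q_1,q_2$ by
\[
p_1-p_2=u,\qquad \omega p_1-\omega^2p_2=v,\qquad
q_1+q_2=us,\qquad q_1-q_2=vt .
\]
Then $w=\omega^2p_1-\omega p_2$, and
\[
q_1^2-q_2^2=uvw=p_1^3-p_2^3,\qquad
(u-v)(v-w)(w-u)=-3\theta(p_1^3+p_2^3).
\]
The first two terms in~\eqref{eq.f} add up to
$3\theta(u^2s^2+v^2t^2)=6\theta(q_1^2+q_2^2)$. Hence
\[
f=12\theta(q_1^2-p_1^3)=12\theta(q_2^2-p_2^3),
\]
and $(p_1,q_1;p_2,q_2)$ is a map $M\to C\times C$.

Regard $u,v,w$ as functions on $C\times C$. Then
\[
\Delta_0=\{u=0,\ q_1=q_2\},\quad
\Delta_1=\{v=0,\ q_1=-q_2\},\quad
\Delta_3=\{u=0,\ q_1=-q_2\},
\]
and the preimages of a point are the solutions $(s,t)$ of the system
\[
us=q_1+q_2,\qquad vt=q_1-q_2,\qquad st=w .
\]
If $uv\ne0$, there is exactly one solution. If $u=0\ne v$, then $w\ne0$ and
$q_1=\pm q_2$; there is one solution if $q_1\ne q_2$, and none otherwise.
Similarly, if $v=0\ne u$, there is one solution if $q_1\ne-q_2$, and none
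otherwise. If $u=v=0$, then $q_1^2=q_2^2=1$, there are no solutions, and the
point lies in $\Delta_0\cup\Delta_1$. Thus, we have a holomorphic bijection of
the smooth surface~$M$ onto $(C\times C)\sm(\Delta_0\cup\Delta_1)$. Finally,
the curve $\{u=0\}\subset C\times C$ is $\Delta_0\cup\Delta_3$.
\end{proof}

\begin{corollary}\label{cor.G0}
One has $\pi_1(M)=F_4\rtimes F_2$, and this group is residually finite.
\end{corollary}

\begin{proof}
As $\epsilon$ has no fixed points in~$C$, the first projection $M\to C$ is a
locally trivial fibration whose fiber is a torus with three punctures. The
base is aspherical and has free fundamental group, which gives the first
statement. The second follows from Mal'cev's theorem~\cite{Ma}: a semi-direct
product of two residually finite groups, the normal one being finitely
generated, is residually finite.
\end{proof}

\subsection{Uniformization}\label{s.uniform}
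The function $q^2$ identifies $C/\langle\epsilon\rangle$ with an affine line
with two cone points, of orders $2$ and~$3$. This is the orbifold
$\HH/\Gamma$, where $\HH$ is the upper half-plane and
$\Gamma=\mathit{PSL}(2,\Z)$. Hence $C=\HH/\Gamma_0$, where $\Gamma_0\cong F_2$
is the kernel of the epimorphism $\deg\colon\Gamma\to\Z_6$ such that $g$
induces $\epsilon^{\deg g}$ on~$C$. Put
\[
S=\{g\in\Gamma\mid\deg g=0\text{ or }1\},\qquad
S^*=\{g\in\Gamma\mid\deg g=3\},
\]
and let $\HH_g\subset\HH\times\HH$ be the graph of~$g$. Then
\[
\bar M=(\HH\times\HH)\sm\bigcup_{g\in S}\HH_g
\]
is a covering of~$M$ with the deck group $\Gamma_0\times\Gamma_0$. The
preimage of~$D$ is cut on~$\bar M$ by the graphs $\HH_g$, $g\in S^*$.

Two distinct graphs $\HH_g$, $\HH_h$ meet if and only if $g^{-1}h$ has finite
order. In this case they meet transversally at one point, and
$\deg(g^{-1}h)$ is $3$ or~$\pm2$. Hence, \emph{the graphs indexed by~$S$ are
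pairwise disjoint, and so are those indexed by~$S^*$}.

\section{The universal covering}\label{S.covering}

Let $\tilde M$ be the universal covering of~$M$, and let
$\tilde D\subset\tilde M$ be the preimage of~$D$. The goal of this section is
the following statement.

\begin{proposition}\label{prop.unlink}
The curve $\tilde D$ has countably infinitely many components~$\tilde D_j$,
$j\ge0$, each of them contractible. The space $\tilde M\sm\tilde D$ is
homotopy equivalent to a wedge of circles~$\delta_j$, $j\ge0$, where
$\delta_j$ is a meridian of~$\tilde D_j$.
\end{proposition}

We use the following criterion, see \cite[II.5.2--5.6]{BH}: a simply connected
piecewise Euclidean $2$-complex with finitely many shapes of cells is
$\mathrm{CAT}(0)$ if and only if each embedded cycle in the link of each
vertex has length at least~$2\pi$.

\subsection{A product of trees}\label{s.trees}
Let $T\subset\HH$ be the standard $\Gamma$-invariant trivalent tree. Its
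vertices and the midpoints of its edges are the fixed points of the elements
of order $3$ and~$2$, respectively, and $\Gamma$ acts freely on its oriented
edges. Give the edges length~$2$. Let $Y$ be the $\mathrm{CAT}(0)$ space
$T\times T$, triangulated by cutting each square along both diagonals.

The graph $T_g=Y\cap\HH_g$ of $g\colon T\to T$ is a convex subcomplex of~$Y$,
and $T_g$ meets~$T_h$ if and only if $\HH_g$ meets~$\HH_h$. Distinct trees
$T_g$, $T_h$ have no common edges.

The link of the center of a square is a circle of length~$2\pi$, and a
tree~$T_g$ through this center has two opposite directions. The link of any
other vertex is the complete bipartite graph $K_{3,3}$ with edges of
length~$\pi/2$, each divided in two halves; here, the directions of~$T_g$ are
the midpoints of three disjoint edges. Hence, in each link of~$Y$:
\begin{enumerate}
\item[(a)] each nontrivial closed reduced path has length at least $2\pi$;
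\item[(b)] distinct directions of one tree $T_g$ are at distance $\pi$;
\item[(c)] directions of two distinct trees $T_g$, $T_h$ are at distance at
least $\pi/2$.
\end{enumerate}

Topologically, $\HH$ is the thickening of the ribbon graph~$T$. It is glued,
$\Gamma$-equivariantly, from the strips $e\times\R$, one for each edge~$e$,
the three strips at a vertex being attached to each other along half-lines.
Let $r\colon\HH\to T$ be the resulting equivariant deformation retraction.
For a simplex $\sigma$ of~$Y$, with open star $\St\sigma$, put
\[
V_\sigma=(r\times r)^{-1}(\St\sigma)\subset\HH\times\HH .
\]
The sets $V_v$, where $v$ runs over the vertices, form an open cover with
nerve~$Y$, and $V_\sigma=\bigcap_{v\in\sigma}V_v$.

\begin{lemma}\label{lem.local}
Each set $V_\sigma$ is contractible. It meets $\HH_g$ if and only if
$\sigma\subset T_g$. If it meets at least one graph, there is a homeomorphism
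of $V_\sigma$ onto an open star-shaped neighborhood of $0\in\C^2$ under which
the graphs meeting~$V_\sigma$ become distinct complex lines through~$0$.
\end{lemma}

\begin{proof}
The set $V_\sigma$ deformation retracts to $\St\sigma$. The second statement
holds since $(r\times r)(\HH_g)=T_g$ is a subcomplex. For the last one, there
are two cases, as the sides of the squares lie in no~$T_g$.

Let $\sigma$ be the center or a half-diagonal of a square. Identify both open
strips with $\{|\operatorname{Re}a|<1\}\subset\C$. Then $V_\sigma$ is a convex
open subset of $\C^2$, with coordinates $(a,b)$, and the graphs meeting it are
one or both of the lines $b=\pm a$. In the case of a half-diagonal, move the
origin to a point of the line in~$V_\sigma$.

Let $\sigma=(a_0,b_0)$, where $a_0$, $b_0$ are vertices of~$T$. The three
strips $[0,2)\times\R$ at~$a_0$ lie in a union of three half-planes. Rescaling
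the angles, identify this union with~$\C$, so that the stabilizer of~$a_0$
acts by rotations and the function $h=\dist(a_0,r(\,\cdot\,))$ is positively
homogeneous. Do the same at~$b_0$. Then $V_\sigma=\{h(a)+h(b)<2\}$, and the
graphs are the lines $b=\omega^ka$.
\end{proof}

Thus, removing from $V_\sigma$ one or two of the graphs that meet it, we
obtain a homotopy circle or a homotopy torus, respectively, and the meridians
form a basis of its fundamental group.

\subsection{A Morse lemma}
Let $K$ be a countable simplicial complex with a simplicial map $K\to Y$
injective on each simplex. Assume that the induced piecewise Euclidean metric
on~$K$ is $\mathrm{CAT}(0)$. Let $K_j\subset K$ be pairwise disjoint convex
subtrees of the $1$-skeleton. Fix a vertex $o\in K$, denote by $c_j$ the point
of~$K_j$ nearest to~$o$, and write $\sigma_p$ for the smallest simplex
containing a point~$p$.

\begin{lemma}\label{lem.Morse}
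Let $Z$ be a manifold with an open cover $\{Z_v\}$ whose nerve is~$K$, and put
$Z_\sigma=\bigcap_{v\in\sigma}Z_v$. Assume that
\begin{enumerate}
\item $Z_\sigma$ is contractible if $\sigma$ lies in no $K_j$;
\item $Z_\sigma$ is a homotopy circle if $\sigma\subset K_j$, and
$Z_e\hookrightarrow Z_v$ is a homotopy equivalence whenever $v$ is an end of
an edge $e\subset K_j$.
\end{enumerate}
Then $Z$ is homotopy equivalent to a wedge of circles, one for each~$j$. The
$j$-th circle is a generator of $\pi_1(Z_{\sigma_{c_j}})$ joined by a path to
a base point in~$Z_o$. If $c_j$ is a vertex, one can use any path in the union
of $Z_o$ and the sets $Z_v$ with $\dist(o,v)<\dist(o,c_j)$.
\end{lemma}

\begin{proof}
For a closed simplex~$\sigma$, let $p(\sigma)$ be its unique point nearest
to~$o$, and let $\mathcal P$ be the set of all these points. A point
$p\in\mathcal P$ is either a vertex or an interior point of an edge
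perpendicular to the geodesic $[p,o]$. All vertices and all points $c_j$
belong to~$\mathcal P$.

The vertices on $[o,p]$ cut this geodesic into finitely many segments. Each of
them unfolds to a straight segment in the plane triangulated by the lines
$x,\,y,\,x\pm y\in2\Z$. It joins two vertices or is the perpendicular from a
vertex to one of these lines, so that its squared length is an integer. Finite
sums of square roots of positive integers form a closed discrete subset
of~$\R$. Hence, $\mathcal P$ can be well ordered so that $\dist(o,\,\cdot\,)$
is non-decreasing. We build $Z$ by adding the sets $Z_{\sigma_p}$ in this
order, starting with~$Z_o$.

Let $p\ne o$, let $Z_{<p}$ be the union of the preceding sets, and put
$U=Z_{<p}\cap Z_{\sigma_p}$. Call a simplex $\tau\ni p$ \emph{descending} if
$p(\tau)\ne p$. Then $U$ is the union of the sets $Z_\tau$ over all
descending~$\tau$. Indeed, such a set lies in
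$Z_{\sigma_{p(\tau)}}\subset Z_{<p}$. Conversely, if $p'<p$, then
$Z_{\sigma_{p'}}\cap Z_{\sigma_p}$ is either empty or equal to $Z_\tau$ for a
simplex $\tau$ containing $p$ and~$p'$, and this simplex is descending. Note
also that $\tau$ is descending if and only if it contains a direction at~$p$
making an angle less than $\pi/2$ with the direction~$\xi$ of $[p,o]$.

Suppose that $p$ is interior to an edge. The only descending simplex is the
triangle containing~$\xi$; hence, $U$ is contractible. If $p\in K_j$, then
$p=c_j$ by convexity.

Suppose that $p$ is a vertex. The link of~$p$ has no cycles shorter
than~$2\pi$, and its edges have length at most~$\pi/2$. Therefore, the open
ball of radius $\pi/2$ about~$\xi$ is a tree, each edge meeting this ball has
an end in it, and each edge with both ends in the ball lies in it entirely. It
follows that $U$ is covered by the sets $Z_e$, where $e$ runs over the
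descending edges, and that the nerve of this cover is a nonempty tree. The
nonempty pairwise intersections correspond to triangles and are contractible.
Hence, $U$ is homotopy equivalent to the wedge of these sets~$Z_e$. If $p$
lies in no~$K_j$, or if $p=c_j$, they are all contractible, and so is~$U$. If
$p\in K_j$ and $p\ne c_j$, exactly one descending edge lies in~$K_j$: the edge
pointing to~$c_j$ is descending, and two edges of the convex tree~$K_j$ make
the angle~$\pi$. In this case, $U\hookrightarrow Z_p$ is a homotopy
equivalence by~(2).

Thus, if $p$ is not one of the points~$c_j$, the inclusion
$U\hookrightarrow Z_{\sigma_p}$ is a homotopy equivalence, and adding
$Z_{\sigma_p}$ does not change the homotopy type. If $p=c_j$, we attach a
homotopy circle along a contractible set; the new circle can be joined to the
base point by any path in~$Z_{<p}$. The lemma follows by transfinite
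induction, since homotopy groups commute with increasing unions of open sets.
\end{proof}

\subsection{The group of $\bar M$}
Fix an element $g_0\in S^*$, put $\bar D=\HH_{g_0}\cap\bar M$, and choose the
base point in~$\bar D$.

\begin{lemma}\label{lem.barM}
The group $\pi_1(\bar M)$ is freely generated by meridians $m_g$ of the graphs
$\HH_g$, $g\in S$. They can be chosen so that $m_g$ is in the image of
$\pi_1(\bar D)$ whenever $\HH_g$ meets~$\HH_{g_0}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.local}, we can apply Lemma~\ref{lem.Morse} to $K=Y$, the
trees $T_g$, $g\in S$, and the sets $Z_v=V_v\cap\bar M$. Take for~$o$ a vertex
of~$T_{g_0}$, and move the base point into $Z_o$ along~$\bar D$. If $T_g$
meets $T_{g_0}$, they meet at a vertex~$c$. Since $[c,o]\subset T_{g_0}$,
property~(c) shows that $c$ is the point of~$T_g$ nearest to~$o$. The group
$\pi_1(Z_c)$ is generated by a small loop in~$\bar D$ about~$c$. We join this
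loop to the base point by a path in~$\bar D$ running close to the segment
$[o,c)$, as allowed by Lemma~\ref{lem.Morse}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.unlink}}
Each set $V_\sigma\cap\bar M$ is either contractible or a homotopy circle
generated by a meridian. By Lemma~\ref{lem.barM}, meridians have infinite
order in $\pi_1(\bar M)$. Hence, each component $W$ of the preimage of
$V_\sigma\cap\bar M$ in~$\tilde M$ is contractible.

Form a complex $\tilde Y$ with one copy of $\sigma$ for each such pair
$(\sigma,W)$, the faces of this copy being the pairs $(\sigma',W')$ with
$\sigma'\subset\sigma$ and $W'\supset W$. By the nerve construction
\cite[Propositions 4G.1, 4G.2]{Ha}, $\tilde Y$ is homotopy equivalent
to~$\tilde M$; in particular, it is simply connected. Give it the piecewise
Euclidean metric induced from~$Y$.

Let $\tilde v$ be a vertex over $v\in Y$. At most one tree $T_g$, $g\in S$,
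passes through~$v$. Call a vertex of $\Lk\tilde v$ \emph{special} if it lies
over a direction of this tree. If an edge $e\ni v$ is not in this tree, then
$V_e\cap\bar M$ is contractible, so that each triangle adjacent to~$e$ has
exactly one lift adjacent to a given lift of~$e$. Hence, a reduced path in
$\Lk\tilde v$ without special interior vertices projects to a reduced path in
$\Lk v$.

An embedded cycle in $\Lk\tilde v$ with at most one special vertex has length
at least $2\pi$ by~(a). Any other embedded cycle is cut by its special
vertices into at least two arcs, each of length at least~$\pi$ by (a) and~(b).
Thus, $\tilde Y$ is $\mathrm{CAT}(0)$. Its edges are geodesics and its links
have no short cycles, so its simplices are determined by their vertices. Hence
$\tilde Y$ is a simplicial complex, and it is the nerve of the cover
of~$\tilde M$ by the sets~$W$ corresponding to its vertices.

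Let $K_j$ be the components of the preimage in~$\tilde Y$ of the disjoint
union $\bigcup_{g\in S^*}T_g$. There are infinitely many of them, as $S^*$ is
infinite. Consider a reduced path in a link joining two distinct directions
of~$K_j$. If it contains no special vertex, its length is at least~$\pi$ by
(a) and~(b). Otherwise, its length is at least $\pi/2+\pi/2$ by~(c). Hence,
reduced paths in~$K_j$ are geodesics, and each $K_j$ is a convex tree.

If a simplex $(\sigma,W)$ lies in no~$K_j$, then $W$ is disjoint
from~$\tilde D$. Otherwise, by Lemma~\ref{lem.local}, $W$ is the universal
covering of a star-shaped domain in~$\C^2$ with at most one line removed, and
$W\cap\tilde D$ is the preimage of another line. In this case, $W\cap\tilde D$
is contractible, and $W\sm\tilde D$ is a homotopy circle generated by a
meridian of~$\tilde D$.

By the nerve theorem, $\tilde D$ is homotopy equivalent to $\bigsqcup_jK_j$,
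which proves the first statement. The second one is Lemma~\ref{lem.Morse}
applied to $\tilde Y$, the trees~$K_j$, and the sets $W\sm\tilde D$. \qed

\section{The perturbation epimorphisms}\label{S.kernels}

\subsection{The kernel of $G_2\onto G_0$}
Let $\tilde X=X\times_M\tilde M$. This surface is an unramified covering
of~$X$ and a double covering of~$\tilde M$ ramified at~$\tilde D$.

\begin{proposition}\label{prop.free}
The space $\tilde X$ is homotopy equivalent to a connected graph. The group
$\pi_1(\tilde X)=\Ker[G_2\to G_0]$ is freely generated by the lifts of the
loops $\delta_0\delta_j$, $j\ge1$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop.unlink}, the complement of the ramification curve
in~$\tilde X$ is homotopy equivalent to a graph with two vertices joined, for
each~$j$, by two edges, the lifts of~$\delta_j$. Since $\tilde D_j$ is
contractible, putting back its tubular neighborhood amounts to attaching a
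disk along the cycle formed by these two edges. Collapsing the disks, we get a
graph with two vertices joined by one edge for each~$j$. This gives the basis.
As $\tilde X$ is connected, its group is the kernel of $\pi_1(X)\to\pi_1(M)$,
and \eqref{eq.kernel} applies.
\end{proof}

\subsection{The kernel of $G_1\onto G_0$}
Denote by $\mathbb O$ the binary octahedral group, regarded as a group of unit
quaternions. One has $Q_8\subset\mathbb O$ and $\mathbb O/Q_8=\mathbb S_3$.

\begin{proposition}\label{prop.Q8}
There is an epimorphism $G_1\onto\mathbb O$ mapping $\Ker[G_1\to G_0]$
isomorphically onto~$Q_8$.
\end{proposition}

\begin{proof}
In view of~\eqref{eq.G1}, we can put
\[
\eta=\gamma\alpha\gamma^{-1}=\bar\gamma\bar\alpha\bar\gamma^{-1},\qquad
d=\bar\gamma\gamma^{-1},\qquad e=\eta d\eta^{-1}.
\]
Then $G_1$ is generated by $\beta,\eta,\gamma,d$, and the kernel in question
is the normal closure of~$d$. Each of the elements $\xi=\beta,\eta$ satisfies
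the relations $\{\xi,\gamma\}$ and $\{\xi,\bar\gamma\}$. Hence,
\begin{equation}\label{eq.xi}
(\gamma\xi)\,d\,(\gamma\xi)^{-1}
=\gamma\cdot\xi\bar\gamma\xi^{-1}\cdot\gamma^{-1}\xi^{-1}
=\gamma\cdot\bar\gamma^{-1}\xi\bar\gamma\cdot\gamma^{-1}\xi^{-1}
=d^{-1}\xi d\xi^{-1}.
\end{equation}
Since $d$ commutes with~$\gamma$, the element~\eqref{eq.xi} commutes with
$(\gamma\xi)\gamma(\gamma\xi)^{-1}=\xi$.

The last relation in~\eqref{eq.all} reads $(\beta\eta\gamma)^2=d^{-1}$.
Therefore, $d$ commutes with~$\beta\eta$, that is, $e=\beta^{-1}d\beta$. By
the previous paragraph, both $\eta$ and $\beta$ commute with $d^{-1}e$. It
follows that $\beta\eta$ commutes with $d$ and~$e$, whereas $\gamma$ and
$\eta$ act by conjugation as follows:
\[
\gamma\colon(d,e)\mapsto(d,d^{-1}e),\qquad
\eta\colon(d,e)\mapsto(e,ed^{-1}e).
\]
Thus, the subgroup $\langle d,e\rangle$ is normal and equals the kernel. The
element $d^{-1}=(\beta\eta\gamma)^2$ acts on it in the same way
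as~$\gamma^2$. Hence $d^{-1}ed=d^{-2}e$, or $ede^{-1}=d^{-1}$. Conjugating
this relation by~$\eta$, we obtain $d^{-1}ed=e^{-1}$. The last two relations
present~$Q_8$, so the kernel is a quotient of~$Q_8$.

Now, consider the assignment
\[
\alpha\mapsto\frac{1-\mathbf j}{\sqrt2},\quad
\bar\alpha\mapsto\frac{1+\mathbf j}{\sqrt2},\quad
\beta\mapsto\frac{1-\mathbf k}{\sqrt2},\quad
\gamma\mapsto\frac{1-\mathbf i}{\sqrt2},\quad
\bar\gamma\mapsto\frac{1+\mathbf i}{\sqrt2}.
\]
Any two of these quaternions with orthogonal imaginary parts satisfy the braid
relation, and the images of $\gamma$ and $\bar\gamma$ are mutually inverse.
Both $\gamma\alpha\gamma^{-1}$ and $\bar\gamma\bar\alpha\bar\gamma^{-1}$ are
sent to $(1+\mathbf k)/\sqrt2$, the inverse of the image of~$\beta$. Hence,
\eqref{eq.all} and~\eqref{eq.G1} hold, and we have an epimorphism
$G_1\onto\mathbb O$. It takes $d$ to~$\mathbf i$ and $e$ to~$\mathbf j$.
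\end{proof}

\subsection{Proof of Theorem~\ref{th.kernels}}
Statement~(1) follows from \eqref{eq.kernel} and Corollary~\ref{cor.G0}. By
Proposition~\ref{prop.Q8}, the map $G_1\onto\mathbb O$ induces an epimorphism
$G_0\onto\mathbb S_3$ and an isomorphism
$G_1\cong G_0\times_{\mathbb S_3}\mathbb O$, which is~(2). By
Proposition~\ref{prop.free}, the kernel of $G_2\onto G_0$ is free of countably
infinite rank. Hence, so is its subgroup $\Ker[G_2\to G_1]$ of index eight.
\qed

\subsection{Proof of Theorem~\ref{th.aspherical}}\label{s.aspherical}
For $\bE_6\oplus\bA_5\oplus4\bA_2$, the complement is covered by~$\tilde X$,
which is aspherical by Proposition~\ref{prop.free}. The other sextics of
weight eight have groups with torsion: $G_1$ contains~$Q_8$, and
$\alpha\beta\gamma$ has order two in~$G_0$. (It is nontrivial in the
abelianization~$\Z_6$.) The group of an aspherical manifold is torsion free,
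so these complements are not aspherical.

A nine cuspidal sextic is dual to a smooth cubic, and its complement is the
space of lines transversal to this cubic. It is finitely covered by the space
of triples $(a,b,c)$ of distinct points of the cubic with $a+b+c=0$. The map
$(a,b,c)\mapsto(a-c,b-c)$ makes this space a finite covering of the space of
pairs of distinct points of a punctured torus. The latter fibers over the
punctured torus; it is aspherical, with the group $F_3\rtimes F_2$. \qed

\section{Residual finiteness}\label{S.rf}

In this section, cohomology has coefficients~$\Z_2$ unless stated otherwise.
For a tower of coverings $Z_0\leftarrow Z_1\leftarrow\cdots$, we write
$H^q(Z_\bullet)=\varinjlim H^q(Z_i)$. Recall the Gysin sequence of a smooth
closed curve $\Lambda$ in a complex surface~$Z$:
\begin{equation}\label{eq.Gysin}
H^1(Z\sm\Lambda)\to H^0(\Lambda)\to H^2(Z)\to H^2(Z\sm\Lambda)
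\to H^1(\Lambda).
\end{equation}
It is natural with respect to coverings, and its first map is the evaluation
on the meridians.

\subsection{Extending homomorphisms}

\begin{lemma}\label{lem.lift}
Let $Z_\bullet$ be a tower of connected pointed manifolds with
$H^2(Z_\bullet)=0$. Let $A_0\supset A_1\supset\cdots$ be groups and
$\iota\colon A_0\to\pi_1(Z_0)$ a homomorphism such that
$\iota(A_i)\subset\pi_1(Z_i)$ and the map
$H^1(Z_\bullet)\to\varinjlim H^1(A_i)$ is onto. Then, for each homomorphism
$\varphi\colon A_i\to P$ to a finite $2$-group, there exist $j\ge i$ and a
homomorphism $\psi\colon\pi_1(Z_j)\to P$ with $\psi\iota=\varphi$ on~$A_j$.
\end{lemma}

\begin{proof}
We use induction on the order of~$P$. Choose a central subgroup
$\Z_2\subset P$, and let $\pi_1(Z_j)\to P/\Z_2$ be a solution for the
quotient. The obstruction to lifting it to~$P$ lies in
$H^2(\pi_1(Z_j))\subset H^2(Z_j)$. Hence, a lift~$\psi$ exists after $j$ is
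increased. On~$A_j$, the maps $\psi\iota$ and $\varphi$ differ by a
homomorphism to~$\Z_2$. After $j$ is increased again, this homomorphism is
induced from $\pi_1(Z_j)$, and we use it to correct~$\psi$.
\end{proof}

We will apply this lemma twice: first, to compare the finite coverings of $D$
and~$M$, and then to construct finite coverings of~$X$.

\subsection{The first tower}
Starting from the free group~$\Gamma_0$, put
$\Gamma_{i+1}=\Gamma_i^6[\Gamma_i,\Gamma_i]$. These subgroups are normal and
of finite index in~$\Gamma$. Their intersection is trivial, as free groups are
residually finite $2$-groups. Let $C_i=\HH/\Gamma_i$. The maps
$H^1(C_i)\to H^1(C_{i+1})$ vanish; hence,
$H^q(C_\bullet)=H^q(C_\bullet\times C_\bullet)=0$ for $q>0$. Put
\[
M_i=\bar M/(\Gamma_i\times\Gamma_i)=(C_i\times C_i)\sm\Lambda_i ,
\]
where $\Lambda_i$ is the disjoint union of the graphs of the automorphisms
$g\in S/\Gamma_i$ of~$C_i$. Each component of $\Lambda_i$ is a copy of~$C_i$,
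so that $H^1(\Lambda_\bullet)=0$. By~\eqref{eq.Gysin},
\begin{equation}\label{eq.tower}
H^2(M_\bullet)=0,\qquad
H^1(M_\bullet)\to H^0(\Lambda_\bullet)\ \text{is onto}.
\end{equation}

Let $D_i\subset M_i$ be the image of~$\bar D$; thus, $M_0=M$ and $D_0=D$. We
identify $D_i$ with $C_i\sm\Pi_i$, where $\Pi_i$ is the finite set of points
at which the graph of~$g_0$ meets~$\Lambda_i$. Put $\Phi_i=\pi_1(D_i)$ and
$\Phi=\Phi_0$. These are finitely generated free groups, and $\Phi_i$ is the
full preimage of $\pi_1(M_i)$ in~$\Phi$.

Let $R\subset S$ be a finite set, possibly empty, such that $\HH_g$ is
disjoint from $\HH_{g_0}$ for all $g\in R$. Denote by $F(R)$ the free group
on~$R$, and put $A_i=\Phi_i*F(R)$. Let $\iota\colon A_0\to\pi_1(M)$ be induced
by the inclusion $D\subset M$ and the map $g\mapsto m_g$, see
Lemma~\ref{lem.barM}.

\begin{lemma}\label{lem.first}
The tower $M_\bullet$ and the groups $A_i$ satisfy the hypotheses of
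Lemma~\ref{lem.lift}.
\end{lemma}

\begin{proof}
In view of~\eqref{eq.tower}, it remains to show that each homomorphism
$\chi\colon A_i\to\Z_2$ is induced from $H^1(M_\bullet)$. For $g\in R$, the
element $g_0^{-1}g$ has infinite order. Choose $j>i$ so large that the
elements of~$R$ are distinct modulo~$\Gamma_j$ and
$(g_0^{-1}g)^6\notin\Gamma_j$ for $g\in R$. Then the graphs of $g\in R$ are
distinct components of~$\Lambda_j$, disjoint from the graph of~$g_0$.

We claim that \emph{two points $a,b\in\Pi_j$ lying on the same component
of~$\Lambda_j$ have the same image in~$C_i$}. Let this component be the graph
of~$g$. Lifts of $a$ and $b$ to~$\HH$ are fixed by elements
$h_a,h_b\in g_0^{-1}g\Gamma_j$. They have the same order $n\in\{2,3\}$,
determined by $\deg g$. The group $\Gamma^+=\langle\Gamma_i,h_a\rangle$
contains~$h_b$ and fixes the images of $a$ and $b$ in~$C_i$. If these images
were distinct, they would give distinct cone points of the non-compact
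orbifold $\HH/\Gamma^+$. Since $\Gamma^+$ is the free product of a free group
and the cyclic groups of the cone points, there would be a homomorphism
$\Gamma^+\to\Z_n$ vanishing on~$h_b$ but not on~$h_a$. This is impossible, as
$h_a^{-1}h_b\in\Gamma_j\subset\Gamma_i^6[\Gamma_i,\Gamma_i]$.

Define a function on the set of components of~$\Lambda_j$ as follows. On the
graph of $g\in R$, its value is $\chi(g)$. On a component containing a point
$a\in\Pi_j$, its value is that of~$\chi$ on a small loop in~$D_j$ about~$a$;
by the claim, it does not depend on~$a$. On the other components, its value is
zero. By~\eqref{eq.tower}, for some $k\ge j$ there is a class
$\psi\in H^1(M_k)$ whose values on the meridians are given by the pull-back of
this function. The difference $\psi\iota-\chi$ vanishes on $F(R)$ and on the
loops about the points of~$\Pi_k$. Hence, its restriction to~$\Phi_k$ comes
from $H^1(C_k)$, and it vanishes on~$A_{k+1}$.
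\end{proof}

\subsection{The second tower}
Call a subgroup of $\pi_1(M)$ \emph{open} if it contains the kernel of a
homomorphism from some $\pi_1(M_i)$ to a finite $2$-group. Open subgroups have
finite index, so there are countably many of them. Their conjugates and finite
intersections are open. Hence, there is a decreasing sequence of open normal
subgroups $L_n$ such that each open subgroup contains one of them. Let
$\hat M_n$ be the corresponding coverings of~$M$, and let
$\hat D_n\subset\hat M_n$ be the full preimage of~$D$.

\begin{lemma}\label{lem.second}
The following statements hold:
\begin{enumerate}
\item $H^2(\hat M_\bullet)=0$;
\item $H^1(\hat D_\bullet)=0$;
\item any two distinct components of $\tilde D$ project to distinct components
of $\hat D_n$ for all sufficiently large~$n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and~(2), fix~$n$ and an epimorphism $\psi\colon\pi_1(M_i)\to P$ onto a
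finite $2$-group with $\Ker\psi\subset L_n$.

(1) The cohomology of the $P$-covering of $M_j$, $j\ge i$, defined by~$\psi$
is $H^*(M_j;\Z_2[P])$. The module $\Z_2[P]$ has a finite filtration with
trivial factors~$\Z_2$. By~\eqref{eq.tower} and induction on its length,
$\varinjlim_jH^2(M_j;\Z_2[P])=0$. Hence, each class in $H^2(\hat M_n)$ dies in
the covering defined by the open subgroup $\Ker\psi\cap\pi_1(M_j)$ for
some~$j$.

(2) The component of $\hat D_n$ through the base point has fundamental group
$\iota^{-1}(L_n)\subset\Phi$. Let $N$ be the subgroup generated by the squares
of the elements of $\iota^{-1}(\Ker\psi)$. Then $\Phi_i/N$ is a finite
$2$-group. Apply Lemmas~\ref{lem.first} and~\ref{lem.lift}, with
$R=\varnothing$, to the projection $\Phi_i\to\Phi_i/N$. We obtain an open
subgroup whose preimage in~$\Phi$ lies in~$N$. Hence,
$\iota^{-1}(L_m)\subset N$ for some $m\ge n$, and each class in
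$H^1(\hat D_n)$ vanishes on the component of~$\hat D_m$ through the base
point. The deck group of $\hat M_m$ acts compatibly on~$\hat D_n$ and is
transitive on the components of~$\hat D_m$. Therefore, the map
$H^1(\hat D_n)\to H^1(\hat D_m)$ is zero.

(3) The components of $\tilde D$ correspond to the cosets of $\iota(\Phi)$ in
$\pi_1(M)$. Thus, given $k\notin\iota(\Phi)$, we need an open subgroup~$L$
with $k\notin\iota(\Phi)L$. The image of $\Phi$ in
$\pi_1(M)/\pi_1(\bar M)=\Gamma_0\times\Gamma_0$ consists of all pairs
$(h,g_0hg_0^{-1})$. If the image of~$k$ is not of this form, the same is true
modulo $\Gamma_i\times\Gamma_i$ for large~$i$, and we take $L=\pi_1(M_i)$.

Otherwise, multiplying $k$ on the left by an element of $\iota(\Phi)$, we can
assume that $k\in\pi_1(\bar M)$. By Lemma~\ref{lem.barM}, for an appropriate
finite set~$R$, one has $k=\iota(a)$ with $a\in\pi_1(\bar D)*F(R)$. Thus, $a$
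lies in all groups~$A_i$, but not in~$\Phi$. Let $\rho\colon A_0\to\Phi$ be
the retraction killing~$F(R)$. Then $a\ne\rho(a)$. As $A_0$ is free, these two
elements remain distinct in the quotient $\varphi\colon A_0\to P$ by some
fully invariant subgroup whose index is a power of~$2$. The map $\rho$
descends to an endomorphism of~$P$ which fixes $\varphi(\Phi)$ pointwise and
moves~$\varphi(a)$. Hence, $\varphi(a)\notin\varphi(\Phi)$.

Let $\psi\colon\pi_1(M_j)\to P$ be given by Lemmas~\ref{lem.first}
and~\ref{lem.lift}, and put $L=\Ker\psi$. If $k\in\iota(h)L$ with $h\in\Phi$,
then $h\in\Phi_j$ and $\varphi(a)=\psi(k)=\varphi(h)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{th.rf}}
Both properties in the statement depend only on the commensurability class of
a group. By Theorem~\ref{th.kernels}, the groups $G_0$ and $G_1$ are
commensurable with $F_4\rtimes F_2$; by \S\ref{s.aspherical}, the group $G_3$
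is commensurable with $F_3\rtimes F_2$. These products are poly-free and, by
Mal'cev's theorem, residually finite. The group $G_2'=\pi_1(X)$ is poly-free
by Theorem~\ref{th.kernels}. It remains to show that each nontrivial element
$k\in\pi_1(X)$ lies outside a subgroup of finite index. From now on, the base
point is chosen off~$D$.

If the image of $k$ in $\pi_1(M)$ is nontrivial, we use
Corollary~\ref{cor.G0}. Otherwise, by Proposition~\ref{prop.free}, $k$ lies in
the free group $A\subset\pi_1(\tilde X)$ with the basis
$\delta_0\delta_1,\dots,\delta_0\delta_l$ for some~$l$. Consider the finite
coverings $\hat X_n=X\times_M\hat M_n$ of~$X$. They are covered by~$\tilde X$
and, hence, connected. We check that Lemma~\ref{lem.lift} applies to the tower
$\hat X_\bullet$ and the constant sequence $A_n=A$.

The map $\hat X_n\to\hat M_n$ is a double covering ramified at~$\hat D_n$. The
direct image of the constant sheaf~$\Z_2$ contains the constant sheaf, and the
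quotient is the extension by zero of the constant sheaf on
$\hat M_n\sm\hat D_n$. This gives the first of the two exact sequences
\begin{gather*}
H^2(\hat M_n)\to H^2(\hat X_n)\to H^2(\hat M_n,\hat D_n),\\
H^1(\hat D_n)\to H^2(\hat M_n,\hat D_n)\to H^2(\hat M_n).
\end{gather*}
Passing to the limit and using Lemma~\ref{lem.second}(1) and~(2), we obtain
$H^2(\hat X_\bullet)=0$.

Let $\chi\colon A\to\Z_2$ be a homomorphism. By Lemma~\ref{lem.second}(3), the
curves $\tilde D_0,\dots,\tilde D_l$ project to distinct components of
some~$\hat D_n$. By~\eqref{eq.Gysin} and Lemma~\ref{lem.second}(1), for some
$m\ge n$ there is a class in $H^1(\hat M_m\sm\hat D_m)$ taking the value $0$
on~$\delta_0$ and the value $\chi(\delta_0\delta_j)$ on~$\delta_j$,
$1\le j\le l$. Its pull-back to the double covering vanishes on the meridians
of the ramification curve, as they project to squares. Hence, the pull-back
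extends to a class in $H^1(\hat X_m)$, and this class induces~$\chi$.

Thus, Lemma~\ref{lem.lift} applies. Since $A$ is free, there is a homomorphism
$\varphi\colon A\to P$ to a finite $2$-group with $\varphi(k)\ne1$. It extends
to some $\pi_1(\hat X_n)$. The kernel of the extension has finite index in
$\pi_1(X)$ and does not contain~$k$. \qed

\section{Applications}\label{S.appl}

\subsection{Finite quotients}

\begin{corollary}\label{cor.profinite}
The groups $G_0$, $G_1$, $G_2$, $G_3$ are Hopfian and have solvable word
problem. Their profinite completions are pairwise non-isomorphic.
\end{corollary}

\begin{proof}
The first statement holds for all finitely presented residually finite groups.
By Theorems~\ref{th.kernels} and~\ref{th.rf}, the epimorphisms
$G_2\onto G_1\onto G_0$ induce proper epimorphisms of the completions. As
finitely generated profinite groups are Hopfian, these three completions are
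distinct. Finally, $G_m/G_m'=\Z_6$ for all~$m$, whereas $G_m'/G_m''$ is $\Z^4$
for $m\le2$ and $\Z^6$ for $m=3$, see \cite[\S4.6]{D}. This rank is an
invariant of the completion.
\end{proof}

\begin{remark}
The mere fact that $G_2\onto G_1$ is proper can also be checked directly. The
matrices $a=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$b=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ satisfy
in~$\Gamma$ the relations $\{a,b\}$ and $(ba^3)^3=(ba^3ba^4)^2=1$. The
quotient $\Gamma/a^{12}$ is the hyperbolic $(2,3,12)$ triangle group. In this
quotient, put $b_k=a^kba^{-k}$, so that $b_kb_{k+3}b_{k+6}=a^{-9}$ for
all~$k$. The assignment
\[
\beta\mapsto a,\quad\alpha\mapsto b_0,\quad\bar\gamma\mapsto b_3,\quad
\bar\alpha\mapsto b_6,\quad\gamma\mapsto b_9
\]
respects \eqref{eq.all} and~\eqref{eq.G2}, and so defines a homomorphism
of~$G_2$. It does not factor through~$G_1$, since $b_3$ and $b_9$ are
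rotations with distinct centers and do not commute.
\end{remark}

\subsection{Other sextics}
A sextic with simple singularities is \emph{maximizing} if its total Milnor
number is~$19$.

\begin{corollary}\label{cor.nonmax}
The fundamental group of each non-maximizing irreducible plane sextic with
simple singularities is residually finite and virtually poly-free.
\end{corollary}

\begin{proof}
For weights eight and nine, this is Theorem~\ref{th.rf}. In all other cases,
by \cite[\S\S2.4, 2.5]{AD}, the group is finite, or $\Z_2*\Z_3$, or the
quotient $\mathbb B_4/\sigma_1^2\sigma_2\sigma_3^2\sigma_2$ of the braid group.
(The last relator is misprinted in the arXiv version of~\cite{AD};
cf.~\cite[\S5]{D} and \cite[\S1.2]{D2}.) This quotient is the braid group of
the sphere on four strands, whose pure subgroup is $F_2\times\Z_2$. Thus, all
these groups are virtually free.
\end{proof}

\begin{remark}
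We do not know whether the groups of weight eight are linear. Nor do our
arguments cover the maximizing sextics of weight less than eight.
\end{remark}

\end{document}
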